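\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\nopagebreak\hfill$\Box$\bigskip}

\begin{document}

\title{Real Banach spaces with polynomial\\ numerical index one.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Banach space $X$ has polynomial numerical index $n^{(k)}(X)=1$ if the
numerical radius of every $k$-homogeneous polynomial on $X$ equals its norm.
It has been an open problem whether a real space other than $\R$ can have
this property for some $k\ge 2$. We show that every real Banach space is
1-complemented in an infinite-dimensional one, separable if the given space
is, that has it for all $k$. In fact, norm and numerical radius coincide
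there for all bounded Fr\'echet differentiable maps on the unit ball.

Conversely, a real space of dimension at least two with $n^{(2)}(X)=1$ must
have the Daugavet property, and it cannot be isomorphic to a $C(K)$-space. We
also prove that $\lim_k n^{(k)}(X)$ takes every value in $[0,1]$ on separable
real spaces.
\end{abstract}

\section{Introduction.}

Let $X$ be a Banach space. A \emph{state} of $X$ is a pair
$(x,f)\in X\times X^*$ with $\|x\|=\|f\|=f(x)=1$. The norm and the numerical
radius of a bounded map $\Phi$ from the unit ball into $X$ are
\[
\|\Phi\|=\sup_{\|x\|\le 1}\|\Phi(x)\|,\qquad
v(\Phi)=\sup\{|f(\Phi(x))|:\ (x,f)\text{ is a state}\}.
\]
The \emph{polynomial numerical index of order $k$}, denoted $n^{(k)}(X)$, is
the infimum of $v(P)$ over all continuous $k$-homogeneous polynomials
$P:X\to X$ of norm one. Thus $n^{(k)}(X)=1$ means that all such polynomials
satisfy
\begin{equation}\label{main}
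v(P)=\|P\|.
\end{equation}

For $k=1$ this is Lumer's numerical index, which equals one for all
$C(K)$- and $L_1(\mu)$-spaces \cite{DMPW}. The higher indices were introduced
by Choi, Garc\'{\i}a, Kim and Maestre \cite{CGKM}. Over the complex field all
of them equal one for $C(K)$. Over the reals, as far as we know, the only
example with $n^{(k)}(X)=1$ for some $k\ge2$ has been $X=\R$. The question
whether there is another one goes back to the survey of Kadets, Mart\'{\i}n
and Pay\'a \cite{KMP}; see also \cite{LMM,LM}. The results obtained so far
exclude various classes of spaces. Among real spaces of dimension at least
two, $n^{(2)}(X)<1$ is known in the following cases:

i) $X$ is $c_0$, $\ell_1$ or $\ell_\infty$ (see \cite{KMM}), or more
generally a $C(K)$- or $L_1(\mu)$-space with its usual norm (see
\cite{GGMMM}).

ii) $X$ has an absolute norm, and either has the Radon-Nikod\'ym property or
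is an Asplund space (see \cite{LMM}).

iii) $X$ has a 1-unconditional basis (see \cite{LM}).

We answer the question in the affirmative. In Shvidkoy's
paper \cite{Shv} the Daugavet property is described by weak open sets
in place of slices, and the proof exchanges the terms of a convex combination
one after another. Section 2 is phrased in terms of this description, and one
step in Section 3 resembles that proof.

In Section 2 we observe that quadratic forms single out weak neighborhoods of
points of the unit sphere. We deduce that a real space of dimension at least
two with $n^{(2)}(X)=1$ has the Daugavet property (Theorem \ref{daug}). This
contains ii) and iii), and extends them to all equivalent norms and to all
subspaces of dimension at least two.

Section 3 contains the main result (Theorem \ref{exist}). Every real Banach
space is 1-complemented in a space on which (\ref{main}) holds for all
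polynomials, and even for all bounded Fr\'echet differentiable maps. No
compactness is assumed here. This distinguishes the result from the polynomial
Daugavet property, which concerns weakly compact polynomials and is now known
to hold in every Daugavet space \cite{DMP}.

Section 4 deals with equivalent norms. We show that no renorming of a real
$C(K)$-space of dimension at least two has $n^{(2)}=1$ (Theorem \ref{ck}). We
then renorm the space of Section 3 so that $\lim_k n^{(k)}$ takes any
prescribed value in $(0,1)$ (Theorem \ref{limit}).

From now on all spaces are real. We write $B(X)$ and $S(X)$ for the closed
unit ball and the unit sphere of $X$. A slice of $B(X)$ is a set
$\{x\in B(X):f(x)>1-\eps\}$ with $f\in S(X^*)$ and $\eps>0$. We shall use the
inequality $n^{(k+1)}(X)\le n^{(k)}(X)$ from \cite{CGKM}. To verify it,
multiply a polynomial $P$ by a norm one functional that norms a point where
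$P$ almost attains its norm.

\section{Weak open sets and a necessary condition.}

Recall that $X$ has the \emph{Daugavet property} if $\|Id+T\|=1+\|T\|$ for
every rank one operator $T$ on $X$. The following notion is convenient for
describing it.

\begin{definition}
Let $u\in S(X)$. A point $x_0\in B(X)$ is called \emph{$u$-regular} if it is
the weak limit of a net $(x_\alpha)\subset B(X)$ with $\|u+x_\alpha\|\to2$.
\end{definition}

The $u$-regular points form a weakly closed set, and $u$ is one of them. In
the next lemma the equivalence of (a) and (b) is from \cite{KSSW}, and
condition (c) is a restatement of Shvidkoy's characterization \cite{Shv}.

\begin{lemma}\label{char}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has the Daugavet property;
\item[(b)] for all $u\in S(X)$ and $\eps>0$, every slice of $B(X)$ contains a
point $x$ with $\|u+x\|>2-\eps$;
\item[(c)] for all $u\in S(X)$, every point of $B(X)$ is $u$-regular.
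\end{enumerate}
\end{lemma}

If $n^{(2)}(X)=1$, then a point of the sphere can fail to be $u$-regular only
in an extreme way.

\begin{lemma}\label{dich}
Let $n^{(2)}(X)=1$ and $u,x_0\in S(X)$. If $x_0$ is not $u$-regular, then
there is a $t>0$ such that
\begin{equation}\label{small}
\limsup_\alpha\|u+tx_\alpha\|\le 1-t
\end{equation}
for every net $(x_\alpha)\subset B(X)$ converging weakly to $x_0$.
\end{lemma}

\emph{Proof.} Choose $\phi\in S(X^*)$ with $\phi(x_0)=1$. Every functional is
the sum of a multiple of $\phi$ and a functional vanishing at $x_0$. Since
$x_0$ is not $u$-regular, we can therefore find $\psi_1,\dots,\psi_n\in X^*$
vanishing at $x_0$ and $\delta\in(0,\frac12]$ such that, for $x\in B(X)$,
\begin{equation}\label{nbhd}
\phi(x)>1-\delta\ \text{ and }\ \sum_i\psi_i(x)^2<\delta
\quad\Longrightarrow\quad\|u+x\|\le2-\delta .
\end{equation}
After scaling the $\psi_i$ and decreasing $\delta$, we may also assume that
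$\sum_i\psi_i^2\le\frac12$ on $B(X)$. Put $t=\delta/2$ and
\[
q(x)=\phi(x)^2-\sum_i\psi_i(x)^2,\qquad P(x)=q(x)u+t\phi(x)x .
\]
Then $P$ is a 2-homogeneous polynomial, and $-\frac12\le q\le\phi^2\le1$ on
$B(X)$. We claim that $v(P)\le1-t$.

Let $(x,f)$ be a state. Passing to $(-x,-f)$ does not change $|f(P(x))|$, so
we may assume that $\phi(x)\ge0$. We have
\[
f(P(x))=q(x)f(u)+t\phi(x).
\]
If $|q(x)f(u)|\le1-\delta$, then $|f(P(x))|\le1-\delta+t=1-t$.

Suppose that $|q(x)f(u)|>1-\delta$. As $q(x)\ge-\frac12$, this forces
$q(x)>1-\delta$. Hence $\phi(x)>1-\delta$ and $\sum_i\psi_i(x)^2<\delta$. By
(\ref{nbhd}), $f(u)\le\|u+x\|-1\le1-\delta$. Since $|f(u)|>1-\delta$, the
number $f(u)$ is negative. Also $q(x)|f(u)|>\frac12>t$, and therefore
\[
|f(P(x))|=q(x)|f(u)|-t\phi(x)\le\phi(x)\big(\phi(x)-t\big)\le1-t .
\]
This proves the claim.

By hypothesis $\|P\|=v(P)\le1-t$. If $x_\alpha\to x_0$ weakly in $B(X)$, then
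$q(x_\alpha)\to1$ and $\phi(x_\alpha)\to1$. So
$\|P(x_\alpha)-(u+tx_\alpha)\|\to0$, and (\ref{small}) follows.\bx

\begin{theorem}\label{daug}
If $\dim X\ge2$ and $n^{(k)}(X)=1$ for some $k\ge2$, then $X$ has the
Daugavet property.
\end{theorem}

\emph{Proof.} We have $n^{(2)}(X)=1$. Fix $u\in S(X)$ and $f_0\in S(X^*)$
with $f_0(u)=1$. Let $G$ be the set of points of $S(X)$ that are not
$u$-regular. It is open in $S(X)$ and does not contain $u$. Applying
(\ref{small}) to constant nets, we see that $f_0=-1$ on $G$.

Assume that there is an $x_0\in G$. Since $S(X)$ is connected, the norm
closure of $G$ contains a point $x_1\notin G$. This point is $u$-regular, and
$f_0(x_1)=-1$. The segment $[x_0,x_1]$ thus lies in $S(X)$. So
$y=(1-s)x_0+sx_1$ belongs to $G$ for some $s\in(0,1)$. Let $t>0$ be the number
given by Lemma \ref{dich} for $y$.

Take a net $(x_\alpha)\subset B(X)$ converging weakly to $x_1$ with
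$\|u+x_\alpha\|\to2$. Choose $f_\alpha\in S(X^*)$ with $f_\alpha(u)\to1$ and
$f_\alpha(x_\alpha)\to1$. The points $y_\alpha=(1-s)x_0+sx_\alpha$ converge
weakly to $y$, while
\[
\|u+ty_\alpha\|\ge f_\alpha(u)-t(1-s)+tsf_\alpha(x_\alpha)
\longrightarrow1-t+2ts .
\]
This contradicts (\ref{small}).

Hence every point of $S(X)$ is $u$-regular. Every slice is relatively weakly
open and meets $S(X)$, so condition (b) of Lemma \ref{char} holds.\bx

A Daugavet space contains $\ell_1$ and fails the Radon-Nikod\'ym property
\cite{KSSW}. It does not embed into an unconditional sum of spaces without
copies of $\ell_1$ \cite{Shv}. This gives the following.

\begin{corollary}
Let $\dim X\ge2$. Suppose that $X$ has the Radon-Nikod\'ym property, or embeds
isomorphically into an unconditional sum of spaces without copies of $\ell_1$.
Then $n^{(k)}(X)<1$ for all $k\ge2$. In particular, this holds for Asplund
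spaces and for subspaces of spaces with an unconditional basis.\hfill$\Box$
\end{corollary}

\noindent\textbf{Problem 1.} Does $n^{(2)}(X)=1$ imply $n^{(k)}(X)=1$ for all
$k$?

\section{Construction of the spaces.}

Theorem \ref{daug} tells us to look among Daugavet spaces. We enlarge a given
space so that its vectors become averages of many new, almost independent unit
vectors. Enlargements of this kind were used by Bourgain and Rosenthal
\cite{BR}, by Talagrand \cite{Tal} and by Kadets and Werner \cite{KW}, and for
the linear numerical index in \cite{KMMS}. We need the version in which the
new vectors satisfy no relations other than the averaging ones.

Let $Y$ be a Banach space and $D\subset B(Y)$. Put
\[
\Gamma=\{(x,m,j):\ x\in D,\ m\in\N,\ 1\le j\le m\}.
\]
Let $Y^D$ be the quotient of $Y\oplus_1\ell_1(\Gamma)$ by the closed linear
span of the vectors $x-\frac1m\sum_{j=1}^m e_{(x,m,j)}$, where $x\in D$ and
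$m\in\N$. We denote the class of $e_{(x,m,j)}$ by $x_{m,j}$.

The operator $Y\oplus_1\ell_1(\Gamma)\to Y$ that fixes $Y$ and sends
$e_{(x,m,j)}$ to $x$ is a contraction, and it vanishes on that span. Hence $Y$
is isometrically a subspace of $Y^D$, and there is a contractive projection of
$Y^D$ onto $Y$ sending each $x_{m,j}$ to $x$. Moreover,
\begin{equation}\label{avg}
\|x_{m,j}\|\le1,\qquad x=\frac1m\sum_{j=1}^m x_{m,j}.
\end{equation}
The dual of the quotient is an annihilator in
$Y^*\oplus_\infty\ell_\infty(\Gamma)$. So a functional $g$ on $Y^D$ is given
by prescribing $g|_Y\in Y^*$ and a bounded family of values $g(x_{m,j})$,
subject only to the equalities $g(x)=\frac1m\sum_jg(x_{m,j})$. Its norm is
\begin{equation}\label{dual}
\|g\|=\max\Big\{\|g|_Y\|,\ \sup_{\Gamma}|g(x_{m,j})|\Big\}.
\end{equation}

Now put $X_0=Y$ and $X_{n+1}=(X_n)^{D_n}$. Here $D_n$ is a dense subset of
$B(X_n)$ containing $D_{n-1}$, chosen countable if $Y$ is separable. Until the
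end of this section $X$ denotes the completion of $\bigcup_nX_n$.

Composing the projections above, we get contractive projections
$\pi_n:X\to X_n$ with $\pi_n\pi_l=\pi_{\min(n,l)}$ and $\pi_nx\to x$ for all
$x\in X$. The set $\bigcup_nD_n$ is dense in $B(X)$. The subspaces
\[
E_n=\{g\in X^*:\ g=g\circ\pi_n\}
\]
increase, and their union is 1-norming for $X$.

\begin{definition}
A function $\varphi:B(X)\to\R$ is \emph{differentiable} if for every
$z\in B(X)$ there is a $z^*\in X^*$ such that
\[
\varphi(y)=\varphi(z)+z^*(y-z)+o(\|y-z\|)\qquad\text{as }y\to z,\ y\in B(X).
\]
A map $\Phi:B(X)\to X$ is \emph{scalarly differentiable} if $f\circ\Phi$ is
differentiable for every $f\in X^*$.
\end{definition}

Differentiable functions are continuous. Continuous polynomials, and more
generally Fr\'echet differentiable maps, are scalarly differentiable.

In the next lemma we trade $x$ for new vectors one small portion at a time,
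which resembles an argument in \cite{Shv}. That polynomials hardly notice such an exchange is
an idea of Davie and Gamelin \cite{DG}, applied to Daugavet spaces in
\cite{DMP}. The greedy choice of the portions follows the classical argument
against smooth bump functions; see \cite{LW}.

\begin{lemma}\label{exch}
Let $x\in D_n$, and let $x_{m,j}\in X_{n+1}$ be the vectors attached to $x$ at
step $n+1$. Let $\varphi:B(X)\to\R$ be differentiable, $\eps>0$ and
$m_0\in\N$. Then there are integers $m_0<m_1<m_2<\dots$, indices $j_i\le m_i$
and numbers $t_i\ge0$ with $\sum_{i\ge1}t_i=1$ such that
\[
\varphi\Big(\sum_{i\ge1}t_i\,x_{m_i,j_i}\Big)\ge\varphi(x)-\eps .
\]
\end{lemma}

\emph{Proof.} We construct the points
\[
z_i=s_ix+\sum_{l=1}^it_l\,x_{m_l,j_l}\in B(X),\qquad
s_i=1-t_1-\dots-t_i\ge0,
\]
starting from $z_0=x$ and $s_0=1$. Given $z_i$, call a number $t\in[0,s_i]$
\emph{admissible} if there are $m>m_i$ and $j\le m$ with
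\[
\varphi\big(z_i+t(x_{m,j}-x)\big)\ge\varphi(z_i)-\eps t .
\]
Zero is admissible. Choose an admissible $t_{i+1}$ that is at least half the
supremum of all admissible numbers, and let $m_{i+1}$, $j_{i+1}$ be
corresponding indices.

The numbers $s_i$ decrease to some $s\ge0$, and the points $z_i$ converge in
norm to some $z\in B(X)$. By continuity, $\varphi(z)\ge\varphi(x)-\eps$. It
remains to prove that $s=0$.

Suppose that $s>0$, and let $z^*$ be a derivative of $\varphi$ at $z$. Fix
$t\in(0,s]$ so small that
\[
|\varphi(y)-\varphi(z)-z^*(y-z)|\le\frac\eps4\|y-z\|
\qquad\text{for }y\in B(X),\ \|y-z\|\le3t .
\]
Given $i$, put $m=m_i+1$. By (\ref{avg}) there is a $j\le m$ with
$z^*(x_{m,j}-x)\ge0$. The point $y_i=z_i+t(x_{m,j}-x)$ lies in $B(X)$, because
$t\le s_i$. For all large $i$ we have $\|y_i-z\|\le3t$ and
\[
\varphi(y_i)\ge\varphi(z)+z^*(z_i-z)-\tfrac34\eps t\ge\varphi(z_i)-\eps t .
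\]
So $t$ is admissible at all late steps, and $t_{i+1}\ge t/2$ for all large
$i$. This is impossible, since $\sum_it_i\le1$.\bx

The point produced by Lemma \ref{exch} uses only one vector from each group
$\{x_{m,1},\dots,x_{m,m}\}$. This leaves room to split the functionals from
$E_n$ along it.

\begin{lemma}\label{split}
Let $x\in D_n$, let $\varphi:B(X)\to\R$ be differentiable and let $0<\eps<1$.
Then there is an $x'\in S(X)$ with the following properties:
\begin{enumerate}
\item[(a)] $\pi_nx'=x$ and $\varphi(x')\ge\varphi(x)-\eps$;
\item[(b)] for every $g\in E_n$ with $\|g\|\le1-\eps$ there are
$g^+,g^-\in S(X^*)$ which agree with $g$ on $X_n$ and satisfy
\begin{equation}\label{decomp}
g^\pm(x')=\pm1,\qquad g=\frac{1+g(x)}2\,g^++\frac{1-g(x)}2\,g^- .
\end{equation}
\end{enumerate}
\end{lemma}

\emph{Proof.} Apply Lemma \ref{exch} with $m_0\ge2/\eps$, and put
$x'=\sum_it_ix_{m_i,j_i}$. Then $x'\in B(X)$ and (a) holds.

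Define a functional $h$ on $X_{n+1}$ as follows. It vanishes on $X_n$, and for
every $i\ge1$
\[
h(x_{m_i,j_i})=1,\qquad h(x_{m_i,j})=-\frac1{m_i-1}\quad(j\ne j_i).
\]
It vanishes on all the other vectors added at step $n+1$. The mean of $h$ over
each group is zero, so $h$ is well defined. Extend $h$ to $X$ by composing it
with $\pi_{n+1}$. Note that $h(x')=1$.

For $g$ as in (b), put
\[
g^\pm=g+\big(\pm1-g(x)\big)h .
\]
These functionals agree with $g$ on $X_n$. Since $g(x')=g(x)$, they satisfy
(\ref{decomp}). They belong to $E_{n+1}$, so their norms can be computed from
(\ref{dual}).

We have $g(x_{m,j})=g(x)$ for all $m$ and $j$. Hence
$g^\pm(x_{m_i,j_i})=\pm1$, and for $j\ne j_i$
\[
|g^\pm(x_{m_i,j})|\le1-\eps+\frac2{m_i-1}\le1 .
\]
On the remaining vectors added at step $n+1$ the functionals $g^\pm$ agree
with $g$. Therefore $\|g^\pm\|=1$. Taking $g=0$ we also see that
$\|x'\|=1$.\bx

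\begin{theorem}\label{exist}
Every real Banach space $Y$ is isometric to a 1-complemented subspace of an
infinite-dimensional real Banach space $X$ such that
\[
v(\Phi)=\|\Phi\|
\]
for every bounded scalarly differentiable map $\Phi:B(X)\to X$. In particular,
$n^{(k)}(X)=1$ for all $k\in\N$. If $Y$ is separable, then $X$ can be taken
separable.
\end{theorem}

\emph{Proof.} Let $X$ be the space constructed above. It is
infinite-dimensional: by (\ref{dual}), the vectors $x_{m,1}\in X_1$, with
$x\in D_0$ fixed and $m\ge2$, admit biorthogonal functionals. The statements
on complementation and separability are clear from the construction.

Let $c<\|\Phi\|$, and choose $x_0\in B(X)$ with $\|\Phi(x_0)\|>c$. Since
$\bigcup_nE_n$ is 1-norming, it contains a functional $g$ with $\|g\|<1$ and
$g(\Phi(x_0))>c$. The function $\varphi=g\circ\Phi$ is continuous, so
$\varphi(x)>c$ for some $x\in\bigcup_nD_n$. Fix $n$ such that $g\in E_n$ and
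$x\in D_n$. Fix also $\eps\in(0,1)$ such that $\|g\|\le1-\eps$ and
$\varphi(x)-\eps>c$.

Let $x'$, $g^+$ and $g^-$ be given by Lemma \ref{split}. Both $(x',g^+)$ and
$(x',-g^-)$ are states, and $g$ is a convex combination of $g^+$ and $g^-$.
Consequently,
\[
c<g(\Phi(x'))\le\max\{g^+(\Phi(x')),\,g^-(\Phi(x'))\}\le v(\Phi).
\]
Thus $\|\Phi\|\le v(\Phi)$. The opposite inequality is trivial.\bx

Together with Theorem \ref{daug}, this shows that $X$ is a Daugavet space. It
also gives the following form of the Daugavet equation.

\begin{corollary}
Let $X$ be as in Theorem \ref{exist}. Then
\[
\max\{\|Id+\Phi\|,\,\|Id-\Phi\|\}=1+\|\Phi\|
\]
for every bounded scalarly differentiable map $\Phi:B(X)\to X$.
\end{corollary}

\emph{Proof.} For every state $(x,f)$, the left-hand side is at least
$1+|f(\Phi(x))|$.\bx

\noindent\textbf{Problem 2.} Is there a real dual space $X$ of dimension at
least two with $n^{(2)}(X)=1$?

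\section{Renormings.}

The space $C[0,1]$ has the Daugavet property and numerical index one. Our
first result in this section shows that it nevertheless cannot be renormed to
satisfy (\ref{main}) for quadratic polynomials. So the converse of Theorem
\ref{daug} fails even up to isomorphism.

\begin{theorem}\label{ck}
Let $K$ be a compact Hausdorff space with at least two points, and let $N$ be
an equivalent norm on the real space $C(K)$. Then $n^{(2)}(C(K),N)<1$.
\end{theorem}

\emph{Proof.} Let $a=\sup\{N(y):\|y\|_\infty=1\}$, and choose $b$ such that
$\|y\|_\infty\le bN(y)$ for all $y$. We regard functionals as measures and
write $N^*$ for the dual norm. If $N^*(f)\le1$, then $|f|(K)\le a$. Put
$\eta=1/(32ab^2)$.

Take $s\in C(K)$ with $\|s\|_\infty=1$ and $N(s)>a-\eta$, and a
two-dimensional subspace $E$ containing $s$. After a small perturbation of $s$
within $E$, we may assume that $N|_E$ is smooth at $s$. Let $u=s/N(s)$. Choose
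$x_0\in E$ with $N(x_0)=1$ in the kernel of the unique functional on $E$ that
norms $u$. By compactness of $B(E^*)$ there is a $\delta>0$ such that
\begin{equation}\label{near}
N^*(f)\le1,\ f(u)>1-\delta\quad\Longrightarrow\quad
|f(x_0)|\le\tfrac12,\ f(s)>a-\eta .
\end{equation}
Choose $\phi$ with $N^*(\phi)=\phi(x_0)=1$. For $t>0$ consider the
2-homogeneous polynomial
\[
P(x)=\phi(x)^2u-t\,s\cdot\big(x-\phi(x)x_0\big)^2 ,
\]
where the product and the square are taken pointwise. Since $P(x_0)=u$, we
have $\|P\|\ge1$.

Let $(x,f)$ be a state for $N$. Passing to $(-x,-f)$ if necessary, we may
assume that $f(u)\ge0$. Put $y=x-\phi(x)x_0$. Then $\|y\|_\infty\le2b$, and so
$|f(sy^2)|\le4ab^2$. If $f(u)\le1-\delta$, then
\[
|f(P(x))|\le1-\delta+4ab^2t .
\]

Suppose that $f(u)>1-\delta$. By (\ref{near}),
$f(y)=1-\phi(x)f(x_0)\ge\frac12$. The Cauchy-Schwarz inequality then gives
$\int y^2\,d|f|\ge1/(4a)$. The measure $|f|-sf$ is positive, and its mass
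$|f|(K)-f(s)$ is less than $\eta$. Hence
\[
f(sy^2)\ge\frac1{4a}-4b^2\eta=\frac1{8a},
\]
and therefore
\[
-4ab^2t\le f(P(x))\le1-\frac t{8a}.
\]
Thus $v(P)<1\le\|P\|$ when $t$ is small enough.\bx

The sequence $(n^{(k)}(X))_k$ is non-increasing, so it has a limit. By Theorem
\ref{exist} this limit can be one in an infinite-dimensional real space. We
finish by determining all its possible values.

\begin{theorem}\label{limit}
For every $c\in[0,1]$ there is a separable infinite-dimensional real Banach
space $Z$ with $\lim_kn^{(k)}(Z)=c$.
\end{theorem}

\emph{Proof.} For $c=0$ take $Z=\ell_2$, and for $c=1$ use Theorem
\ref{exist}. Otherwise write $c=1/(1+2\lambda)$ with $\lambda>0$.

Let $X$ be the separable space of Section 3 built on the Euclidean plane
$X_0=\ell_2^2$. We arrange that $D_0$ contains the vectors
$(\eta,\sqrt{1-\eta^2})$ for all rational $\eta\in(0,1)$. Let $u=(1,0)\in X_0$,
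and let $\phi(x)$ be the first coordinate of $\pi_0x$. We let $Z$ be the space
$X$ with the norm
\[
N(x)=\|x\|+\lambda|\phi(x)| .
\]
The unit ball of $Z^*$ consists of the functionals $g+\lambda\tau\phi$ with
$\|g\|\le1$ and $|\tau|\le1$. Below, norms and numerical radii of polynomials
refer to $Z$.

First we show that $n^{(k)}(Z)\ge c$ for every $k$. Let $P$ be a
$k$-homogeneous polynomial. Fix $x\in D_n$, $g_0\in E_n$ with $\|g_0\|<1$, and
$\tau=\pm1$. Put
\[
F=g_0+\lambda\tau\phi,\qquad M=v(P)\big(1+\lambda|\phi(x)|\big)^k ,
\]
and choose a sign $\sigma$ with $\sigma\phi(x)=|\phi(x)|$. For $\eps\in(0,1)$
with $\|g_0\|\le1-\eps$, let $x'$ be given by Lemma \ref{split} for
$\varphi=F\circ P$. Then $\phi(x')=\phi(x)$ and $N(x')=1+\lambda|\phi(x)|$.
Write $w=P(x')$.

If $g\in E_n$ and $\|g\|\le1-\eps$, then both functionals
$\pm g^\pm+\lambda\sigma\phi$ norm $x'$ in $Z$. Hence
$|g^\pm(w)\pm\lambda\sigma\phi(w)|\le M$. Combining these two inequalities with
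the weights from (\ref{decomp}), we obtain
\begin{equation}\label{est}
|g(w)+\lambda\sigma g(x)\phi(w)|\le M .
\end{equation}
For $g=(1-\eps)\phi$ this yields $|\phi(w)|\le M/(1-\eps)$. For $g=g_0$ it
yields $g_0(w)\le M+\lambda|\phi(w)|$. Therefore
\[
F(P(x))-\eps\le F(w)\le M+\frac{2\lambda M}{1-\eps}.
\]
Let $\eps\to0$ and take the supremum over $n$, $g_0$ and $\tau$. We get
\[
N(P(x))\le(1+2\lambda)\,v(P)\big(1+\lambda|\phi(x)|\big)^k
\]
for all $x\in\bigcup_nD_n$, and by continuity for all $x\in B(X)$. On $S(X)$
the last factor equals $N(x)^k$. So $\|P\|\le(1+2\lambda)v(P)$, as required.

Now we estimate the limit from above. Fix a rational $\eta\in(0,1)$, and put
$\gamma=\sqrt{1-\eta^2}$ and $a=(\eta,\gamma)\in D_0$. Define
\[
\ell(x)=\langle\pi_0x,a\rangle+\lambda\phi(x),\qquad
P_k(x)=\ell(x)^{k-1}\big(\ell(x)u-\lambda x\big).
\]
We have $|\ell|\le N$. Moreover, $\ell(x)\le\gamma$ whenever $N(x)\le1$ and
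$\phi(x)\le0$.

Let $(x,F)$ be a state of $Z$. We may assume that $r=\ell(x)\ge0$. Then
\[
F(P_k(x))=r^{k-1}\big(rF(u)-\lambda\big).
\]
If $r\le\gamma$, the modulus of this number is at most
$\gamma^{k-1}(1+2\lambda)$. If $r>\gamma$, then $\phi(x)>0$, which forces
$F=g+\lambda\phi$ with $\|g\|\le1$. In this case
\[
|F(P_k(x))|=r^{k-1}\,|rg(u)-\lambda(1-r)|\le1+\lambda r^{k-1}(1-r)
\le1+\frac\lambda k .
\]
Thus $\limsup_kv(P_k)\le1$.

To bound $\|P_k\|$ from below, apply Lemma \ref{split} with $n=0$, $x=a$,
$\varphi=0$ and $g=(1-\eps)\phi$. We get an $x'\in S(X)$ with $\pi_0x'=a$, and
a functional $g^-\in S(X^*)$ with $g^-(u)=1-\eps$ and $g^-(x')=-1$. The vector
$y=x'/(1+\lambda\eta)$ satisfies $N(y)=\ell(y)=1$. With
$s=\lambda/(1+\lambda\eta)$ we have $P_k(y)=u-sx'$, and so
\[
\|P_k\|\ge\|u-sx'\|+\lambda(1-s\eta)\ge(1-\eps+s)+s .
\]
Since $\eps$ is arbitrary, $\lim_kn^{(k)}(Z)\le1/(1+2s)$. Letting $\eta\to0$
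we get $s\to\lambda$, and the proof is complete.\bx

\noindent\textbf{Problem 3.} The proof of Theorem \ref{ck} uses the pointwise
product in $C(K)$. Can the real space $L_1[0,1]$ be renormed so that
$n^{(2)}=1$?

\end{document}
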